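# EXACT RELATIONS BETWEEN THE ENERGY CLASSES OF DOMAIN WALL ENTROPY IN THE 2D ±J ISING SPIN GLASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the 2D ±J Ising spin glass has suggested that the exponent of the ground state domain wall entropy, $S_{dw}$, depends on the domain wall energy, $E_{dw}$. We prove relations between the energy classes which hold for every size and bond configuration. On a cylinder, the entropy of a wall with $E_{dw}\ge6$ is fixed, up to a logarithm, by three walls of lower energy. Thus no class has a larger exponent than the classes $E_{dw}\le4$, and a drift of the entropy which is linear in $E_{dw}$ for those classes is linear for all. If every spin has an even number of bonds, the negative tail of $S_{dw}$ is controlled by the zero-energy walls, and $e^{S_{dw}}$ is an exact sum over zero-energy walls in samples with $E_{dw}/2$ bonds removed. Weaker relations are proved for the torus. We do not determine the value of the exponent.

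## I. INTRODUCTION

The two-dimensional (2D) Edwards-Anderson model [1] with ±J bonds has highly degenerate ground states (GS). Its domain wall energies appear to stay of order one as the size $L$ grows [2,3], so the domain wall entropy, $S_{dw}\sim L^{\theta_S}$, governs its behavior at large scales. Saul and Kardar [4] found $\theta_S=0.49\pm0.02$. Amoruso, Hartmann, Hastings and Moore [5] proposed

$$d_f=1+\frac{3}{4(3+\theta_E)},\tag{1}$$

where $d_f$ is the fractal dimension of the wall and $\theta_E$ is its energy exponent. With $\theta_E=0$ and the droplet relation $d_f=2\theta_S$ [6], this gives $\theta_S=5/8$.

Fisch [7] sought to reconcile these values by sorting the walls by energy. For $L\le20$ he found an exponent near 1/2 when $E_{dw}=0$. When $E_{dw}=4$ he found an exponent near 0.63, with a roughly Gaussian distribution whose mean was about three times its width. He conjectured that the higher classes resemble $E_{dw}=4$.

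With $L\le48$ [8], he later found widths close to $L^{1/2}$ in all classes. The means had exponents 0.565(19), 0.584(15) and 0.617(62) for $E_{dw}=2$, 4 and 6, leaving open a rise to 5/8 at large energy. Aromsawa and Poulter [9], using other boundary conditions, did not confirm this trend. Thomas, Huse and Middleton [10] obtained $\theta_S=0.50\pm0.01$ for zero-energy walls with $L\le256$.

All of these results are numerical, and we know of no earlier exact relation between the classes. In this work we will prove three:

1. On any planar sample, the classes $E_{dw}\ge6$ reduce to the classes $E_{dw}\le4$ (Theorem 1).
2. On planar samples of even coordination, positive-energy walls reduce to zero-energy walls (Theorem 2).
3. On the torus, positive-energy walls reduce to zero-energy walls and zero-energy droplets (Theorem 3).

The idea is to reverse or remove a few chosen bonds. This changes the class of a sample while changing its probability by only a power of $L$.

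## II. THE MODEL

The Hamiltonian is

$$H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j ,\qquad \sigma_i=\pm1 .\tag{2}$$

The $N_b$ bonds are independent. Each is $-1$ with probability $x$ and $+1$ otherwise, where $0<x<1$.

A *planar sample* is a connected plane graph of spins, without bridges, with two marked faces $a$ and $b$. The boundary condition P uses the bonds as given. The boundary condition A reverses the bonds crossed by a path of faces from $a$ to $b$. The main example is the square lattice on a cylinder, with $a$ and $b$ its two free ends. Then P and A are the periodic and antiperiodic conditions, as in Ref. [2].

We call a sample *even* if every spin has an even number of bonds. An example is the square lattice rolled into a cylinder along a diagonal, whose spins have four or two bonds. As on the torus, the energy levels of an even sample are spaced by multiples of 4.

Let $\Delta E$ and $\Delta S$ be the GS energy and entropy for A minus those for P. The GS entropy is the logarithm of the number of GS, counted up to a global spin reversal. We set $E_{dw}=|\Delta E|$. We set $S_{dw}=\Delta S$ if $\Delta E\ge0$, and $S_{dw}=-\Delta S$ otherwise.

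We use the standard description of planar GS by frustrated faces [11]. Identify bonds with edges of the dual graph $G$, and let $T$ be the set of frustrated faces. A *$T$-join* is a set of edges whose vertices of odd degree are exactly those of $T$. Spin configurations, up to reversal, correspond one to one with $T$-joins $F$, through their broken bonds, and $H=2|F|-N_b$. Changing the boundary condition replaces $T$ by $T'=T\triangle\{a,b\}$. For an even sample $G$ is bipartite, so all $T$-joins have sizes of the same parity.

Let $\delta(X)$ be the set of edges with exactly one end in the vertex set $X$. Every $T$-join satisfies $|F\cap\delta(X)|\equiv|X\cap T| \pmod 2$. If this is odd, $\delta(X)$ is called a *$T$-cut*. We need one published result.

**Seymour's theorem [12].** *In a connected bipartite graph, for a vertex set $T$ of even size, the minimum size of a $T$-join equals the maximum number of pairwise edge-disjoint $T$-cuts.*

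Write $J^Z$ for the sample $J$ with the bonds in the set $Z$ reversed. A spin configuration which breaks the set $F$ in $J$ breaks

$$c_Z(F)=|F|+|Z|-2|F\cap Z|\tag{3}$$

bonds in $J^Z$. The cost of such a change in probability is given by a simple lemma. Let $\rho=\max(x,1-x)/\min(x,1-x)$ and $B=1+\rho N_b$.

**Lemma 1.** *If every sample in an event $\mathcal A$ can be turned into one in $\mathcal B$ by reversing at most $r$ bonds, then $\Pr(\mathcal A)\le B^r\Pr(\mathcal B)$.*

*Proof.* For fixed $Z$, the map $J\mapsto J^Z$ is a bijection which changes probabilities by a factor of at most $\rho^{|Z|}$. The sum of $\rho^{|Z|}$ over $|Z|\le r$ is at most $B^r$. ∎

## III. GROUND STATE DOMAIN WALLS

### A. Nested cuts

Consider a planar sample with $E_{dw}=2k>0$. Name the frustration sets so that the smallest $T$-joins have size $w$ and the smallest $T'$-joins have size $w+k$. We call these the *low* and *high* GS. When bonds are changed, the words low and high keep referring to the same two boundary conditions.

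The following consequence of Seymour's theorem is closely related to Sebő's description of minimum joins by level sets [13]. We include a proof.

**Lemma 2.** *(a) If $G$ is bipartite, there are vertex sets $Y_1\subseteq\dots\subseteq Y_k$, containing $a$ but not $b$, whose cuts $C_j=\delta(Y_j)$ are disjoint and such that every $T$-join obeys*

$$|F|\ge w+\sum_{j=1}^{k}|F\cap C_j| .\tag{4}$$

*(b) For any $G$, there are such sets $Y_1\subseteq\dots\subseteq Y_{2k}$, with each edge in at most two of the cuts, such that every $T$-join obeys*

$$|F|\ge w+\tfrac12\sum_{j=1}^{2k}|F\cap C_j| .\tag{5}$$

*In both cases every $T$-join meets each $C_j$ an even number of times, every low GS avoids all $C_j$, and every high GS meets each $C_j$ exactly once.*

*Proof.* (a) Add to $G$ a new path $Q$ of $k$ edges from $a$ to $b$. The symmetric difference of a low and a high GS is an $\{a,b\}$-join whose size has the parity of $k$. Hence the enlarged graph is still bipartite.

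A $T'$-join of the enlarged graph contains all of $Q$ or none of it. Its minimum size is therefore $w+k$. This is attained by every high GS, and by $F_0\cup Q$ for every low GS $F_0$.

Seymour's theorem gives $w+k$ disjoint $T'$-cuts. A minimum join has exactly one edge in each of them and no other edges. Applying this to $F_0\cup Q$ shows that $w$ of the cuts contain no edge of $Q$. These do not separate $a$ from $b$, so they are $T$-cuts of $G$.

Each of the other $k$ cuts contains one edge of $Q$. Its restriction to $G$ is $\delta(X_i)$, with $a\in X_i$ and $b\notin X_i$. Since every $T$-join meets each of the $w$ $T$-cuts, Eqn. (4) holds for the cuts $\delta(X_i)$.

To nest them, let $h(v)$ be the number of the $X_i$ which do not contain $v$, and put $Y_j=\{v:h(v)<j\}$. An edge $uv$ lies in $|h(u)-h(v)|$ of the $C_j$. This is no more than the number of the $\delta(X_i)$ containing it. So the $C_j$ are disjoint and Eqn. (4) holds for them.

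By Eqn. (4), a low GS avoids $C_j$. Thus $|Y_j\cap T|$ is even and $|Y_j\cap T'|$ is odd. A high GS then meets each $C_j$ at least once. It has at most $k$ edges in their union, so it meets each exactly once.

(b) Subdivide every edge once. The resulting graph is bipartite, and the sizes of all joins double. Apply (a), and restrict the $2k$ sets to the original vertices. An original edge in a restricted cut has exactly one of its halves in the corresponding subdivided cut. It therefore lies in at most two cuts, and dividing Eqn. (4) by 2 gives Eqn. (5). The remaining statements carry over directly. ∎

Let $n$ be the number of high GS, and let $n(Z)$ be the number which contain $Z$. If $n(Z)>0$, Eqn. (3) shows that the high GS of $J^Z$ are exactly these $n(Z)$ states, and that each has $w+k-|Z|$ broken bonds. Only the low boundary condition needs further analysis.

### B. The higher classes

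**Theorem 1.** *Every planar sample $J$ with $E_{dw}\ge6$ has two bonds $e$ and $f$ such that $J^e$, $J^f$ and $J^{ef}$ all have smaller $E_{dw}$, and*

$$\Delta E(J)-\Delta E(J^e)-\Delta E(J^f)+\Delta E(J^{ef})=0,\tag{6}$$

$$\left|\Delta S(J)-\Delta S(J^e)-\Delta S(J^f)+\Delta S(J^{ef})\right|\le2\ln N_b .\tag{7}$$

*Proof.* Use Lemma 2(b), with $k\ge3$. Each high GS contains one edge of $C_1$ and one edge of $C_{2k}$. Let $(e,f)$ be the most frequent such pair. Then $n(e,f)\ge n/N_b^2$, and so

$$N_b^{-2}\le\frac{n\;n(e,f)}{n(e)\,n(f)}\le N_b^{2}.\tag{8}$$

The high energies make no net contribution to the left side of Eqn. (6).

Since the sets are nested, the cuts containing a given edge are consecutive, and there are at most two. Hence $e$ has both ends in $Y_3$, and $f$ has both ends outside $Y_3$.

We claim that, for every $Z\subseteq\{e,f\}$, each $T$-join $F$ which minimizes $c_Z$ avoids $C_3$. Suppose not. Let $C_i,\dots,C_j$ be the maximal run of consecutive cuts met by $F$ with $i\le3\le j$. Put $W=Y_{j+1}\setminus Y_{i-1}$, where $Y_0$ is empty and $Y_{2k+1}$ is the whole vertex set.

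Both $F$ and a low GS $F_0$ avoid $\delta(W)$. Exchanging their edges inside $W$ therefore gives two $T$-joins. Call them $F'$, which agrees with $F$ outside $W$, and $F''$, which agrees with $F$ inside $W$.

The edges of $F$ in $C_i,\dots,C_j$ lie inside $W$. So $F''$ meets each of these cuts at least twice, and Eqn. (5) gives $|F''|\ge w+(j-i+1)$. As $|F'|+|F''|=|F|+w$,

$$|F'|\le|F|-(j-i+1).$$

The exchange can remove $e$ from $F$ only if $i=1$, and it can remove $f$ only if $j=2k$. Each removal adds at most 2 to $c_Z$. There are four cases:

- If $i>1$ and $j<2k$, we gain at least 1 and lose nothing.
- If $i=1$ and $j<2k$, we gain at least 3 and lose at most 2.
- If $i>1$ and $j=2k$, we gain at least $2k-2\ge4$ and lose at most 2.
- If $i=1$ and $j=2k$, we gain at least $2k\ge6$ and lose at most 4.

In each case $c_Z(F')<c_Z(F)$, a contradiction. This proves the claim.

The low problem thus splits, for all four samples, into independent problems inside and outside $Y_3$. The first depends only on whether $e$ is reversed, and the second only on whether $f$ is reversed. Their energies add and their degeneracies multiply. The low boundary condition therefore contributes exactly zero to the combinations in Eqns. (6) and (7). Together with Eqn. (8), this proves both.

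It remains to check that the energies decrease. In $J^e$ a former low GS has $w+1$ broken bonds. A $T$-join containing $e$ has size at least $w+1$ by Eqn. (5), so it has at least $w$ broken bonds in $J^e$. The low minimum is thus $w$ or $w+1$, and the high minimum is $w+k-1$. Their difference is $k-1$ or $k-2$, and the same holds for $J^f$. By Eqn. (6), the difference for $J^{ef}$ lies between $k-4$ and $k-2$. Since $k\ge3$, all three are smaller than $k$ in absolute value. ∎

### C. Comparison with zero-energy walls

Write $J_Z$ for the sample with the couplings in $Z$ set to zero. In the next theorem, $S(\cdot)$ is the GS entropy of the high boundary condition minus that of the low one.

**Theorem 2.** *Let $J$ be an even planar sample with $E_{dw}=2k>0$.*

*(a) If $k$ is even, there is a set $Z$ of $k/2$ bonds such that $J^Z$ has $E_{dw}=0$ and $S(J^Z)\le S_{dw}(J)$.*

*(b) There is a nonempty family $\mathcal Z$ of sets of $k$ bonds such that $J_Z$ has $E_{dw}=0$ for every $Z\in\mathcal Z$, and*

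$$e^{S_{dw}(J)}=\sum_{Z\in\mathcal Z}e^{S(J_Z)}.\tag{9}$$

*In particular,*

$$0\le S_{dw}(J)-\max_{Z\in\mathcal Z}S(J_Z)\le k\ln N_b .\tag{10}$$

*Proof.* Use Lemma 2(a). Each high GS contains exactly one edge from each of $C_1,\dots,C_k$. Let $\mathcal Z$ be the family of the $k$-element sets which occur in this way, so that $\sum_{Z\in\mathcal Z}n(Z)=n$.

Let $Z$ be any subset of a member of $\mathcal Z$. A $T$-join which contains an edge of $Z$ meets the corresponding cut at least twice. Eqn. (4) then gives

$$|F|\ge w+2|F\cap Z| .\tag{11}$$

(a) Take $|Z|=k/2$. By Eqns. (3) and (11), $c_Z(F)\ge w+k/2$, with equality for every original low GS. The low degeneracy therefore does not decrease. The high minimum is also $w+k/2$, and its degeneracy is $n(Z)\le n$.

(b) Take $Z\in\mathcal Z$. A state of $J_Z$ breaks $|F|-|F\cap Z|$ bonds. For a $T$-join, Eqn. (11) shows that this is at least $w+|F\cap Z|$. It equals $w$ precisely for the original low GS, so the low degeneracy is unchanged.

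For a $T'$-join the number of broken bonds is at least $w$, with equality precisely for the $n(Z)$ high GS containing $Z$. Hence $J_Z$ has $E_{dw}=0$, and $e^{S(J_Z)}=e^{S_{dw}(J)}\,n(Z)/n$. Summing over $Z$ gives Eqn. (9), and $|\mathcal Z|\le N_b^k$ gives Eqn. (10). ∎

### D. Scaling exponents

Consider a sequence of planar samples with $N_b=O(L^2)$, such as cylinders of fixed shape. We say that a quantity $X$ is $O^*(L^\theta)$ *in class $E$* if, for all $\epsilon,m>0$ and all large $L$,

$$\Pr\left(E_{dw}=E,\ |X|>L^{\theta+\epsilon}\right)\le L^{-m}.\tag{12}$$

Let $\theta(E)$ be the infimum of the $\theta\ge0$ for which $S_{dw}$ is $O^*(L^\theta)$ in class $E$.

This exponent always exists, and it is the usual one under ordinary finite-size scaling. Indeed, suppose that the class has probability bounded away from zero. Suppose also that $S_{dw}/L^\theta$ has bounded moments of every order within the class and does not tend to zero in probability. Then Markov's inequality gives $\theta(E)=\theta$. The approximately exponential tail reported for $E_{dw}=0$ [8] is of this kind.

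Define $\theta_{\rm v}(k)$ in the same way for zero-energy walls in samples with $k$ prescribed bonds removed, requiring Eqn. (12) uniformly in their positions.

**Corollary.** *The following hold for every fixed $E$ and every $0<x<1$.*

*(i) $\theta(E)\le\max\{\theta(0),\theta(2),\theta(4)\}$.*

*(ii) Let $\mu_L$ be any sequence of numbers and let $\phi\ge0$. If $S_{dw}-\mu_LE_{dw}$ is $O^*(L^\phi)$ in the classes 0, 2 and 4, then it is $O^*(L^\phi)$ in class $E$.*

*(iii) For even samples and $E$ a multiple of 4, $\min(S_{dw},0)$ is $O^*(L^{\theta(0)})$ in class $E$.*

*(iv) For even samples, $\theta(E)\le\theta_{\rm v}(E/2)$.*

Empty classes impose no condition. For even samples whose wall energies are multiples of 4, only the classes 0 and 4 enter (i) and (ii). For the other parity, only the class 2 enters.

*Proof.* Put $R=\Delta S-\mu_L\Delta E$, so that $|R|=|S_{dw}-\mu_LE_{dw}|$. By Theorem 1, $R(J)$ differs from $R(J^e)+R(J^f)-R(J^{ef})$ by at most $2\ln N_b$. Lemma 1 therefore gives, for $E\ge6$,

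$$\Pr\left(E_{dw}=E,\ |R|>3s+2\ln N_b\right)\le B^2\Pr\left(E_{dw}<E,\ |R|>s\right).\tag{13}$$

Since $B=O(L^2)$, induction on $E$ proves (ii). Taking $\mu_L=0$ proves (i).

Theorem 2(a) and Lemma 1 give, for $s>0$,

$$\Pr\left(E_{dw}=E,\ S_{dw}\le-s\right)\le B^{E/4}\Pr\left(E_{dw}=0,\ |S_{dw}|\ge s\right),\tag{14}$$

which proves (iii). Statement (iv) follows from Eqn. (10) and a union bound over the at most $N_b^{E/2}$ sets of removed bonds. ∎

### E. The torus

Now take an $L\times L$ torus with even $L\ge4$. Its dual graph is bipartite. The four periodic and antiperiodic boundary conditions share one set $T$, and their states together make up all the $T$-joins.

For a given boundary condition, let $p_e$ be the fraction of GS in which the bond $e$ is broken. If $0<p_e<1$, then $|\ln[p_e/(1-p_e)]|$ is the entropy of the zero-energy droplet which changes the state of $e$. Let $D(J)$ be the largest such entropy over all bonds and all four boundary conditions, with $D=0$ if there is none.

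**Theorem 3.** *Fix a pair of boundary conditions. Let the higher of their GS energies lie $2r$ above the lowest of the four.*

*(a) Some sequence of at most $r$ bond reversals leads to a sample $J'$ for which the pair has $E_{dw}=0$, and*

$$|\Delta S(J)-\Delta S(J')|\le2r\,(D_{\max}+\ln2),\tag{15}$$

*where $D_{\max}$ is the largest value of $D$ along the sequence.*

*(b) Suppose $E_{dw}=4$, and some bond is broken in a high GS but in no low GS. Reversing it gives $E_{dw}=0$ and does not increase the entropy difference $S$.*

*Proof.* Consider first one reversal and one boundary condition. If $p_e>0$, Eqn. (3) shows that the minimum number of broken bonds falls by 1 and the degeneracy is multiplied by $p_e$.

If $p_e=0$, a state which breaks $e$ has at least two extra broken bonds, by parity. The minimum then rises by 1, and all the old GS remain GS. This step is the inverse of one of the first kind. These two observations prove (b). They also show that a reversal changes each GS entropy by at most $D_{\max}+\ln2$.

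For (a), let $w_0$ be the minimum size of a $T$-join, and take $w_0$ disjoint $T$-cuts from Seymour's theorem. Let $F$ be a high GS. If $|F|>w_0$, one of two cases occurs.

In the first case $F$ has an edge $e$ outside all the cuts. Every $T$-join containing $e$ has size greater than $w_0$, and hence at least $w_0+2$. Reversing $e$ lowers the cost of $F$ by 1 and raises the overall minimum by 1.

In the second case $F$ has at least three edges in one cut. Choose two of them. Every $T$-join containing both has at least three edges in that cut, and so has size at least $w_0+2$. Reversing both lowers the cost of $F$ by 2 and does not lower the overall minimum.

In either case the gap between the high minimum and the overall minimum falls by at least 2, using at most two reversals. The gap is initially $r$, which is even. After at most $r$ reversals the high boundary condition is therefore a lowest one.

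The difference between the two minima of our pair is even, and each reversal changes it by 0 or $\pm2$. It must therefore vanish at some step. Stopping there and adding the entropy changes gives Eqn. (15). ∎

Lemma 1 now gives a bound on exponents. If $D$ is $O^*(L^{\theta_D})$ in every class, uniformly, then among samples with bounded $r$ the entropy is $O^*(L^{\max\{\theta(0),\theta_D\}})$ in every class.

Eqn. (14) with $E=4$ also holds on the torus when its left side is restricted to the samples in part (b). These include every sample whose low GS all satisfy some fixed loop of bonds crossing the twisted boundary an odd number of times. Such a loop is frustrated under the high boundary condition, so every high GS breaks one of its bonds.

## IV. DISCUSSION

Two of the scenarios suggested by the data can now be tested against exact results. In both we assume light tails in the low classes, in the sense of Eqn. (12).

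The first is the scenario of Ref. [7]. A Gaussian limit on the scale $L^{0.63}$, with a finite ratio of mean to width, puts a fixed fraction of the $E_{dw}=4$ walls below $-cL^{0.63}$ for some $c>0$. Eqn. (14) then requires zero-energy walls with $|S_{dw}|\ge cL^{0.63}$ to have probability at least of order $L^{-2}$. The sixteenth moment of $S_{dw}/L^{1/2}$ in the zero-energy class would diverge. Thus, on even cylinders, this scenario is inconsistent with $\theta(0)=1/2$. The same argument excludes any limit law on a scale with exponent above $\theta(0)$ which gives weight to negative values.

The second is the possibility, raised in Ref. [8], that the exponent keeps rising with $E_{dw}$. Part (i) of the Corollary excludes this beyond $E_{dw}=4$ on all planar samples.

Part (ii) says more. Suppose that the lowest classes of an even cylinder have width $L^{1/2}$ about their means, as reported for the torus, and that the zero-energy mean vanishes, as it does at $x=1/2$. Then, for classes of nonvanishing probability, the mean entropies obey

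$$[S_{dw}]_{6}=3[S_{dw}]_{2}+O(L^{1/2+\epsilon}),\qquad [S_{dw}]_{8}=2[S_{dw}]_{4}+O(L^{1/2+\epsilon}),\tag{16}$$

and likewise for all higher classes. Their widths are also $O(L^{1/2+\epsilon})$. In this sense the conjecture of Ref. [7], that the higher classes add nothing new, is correct.

One possibility survives. The entropy could have a positive drift $\mu_LE_{dw}$ with $\mu_L\gg L^{\theta(0)}$, and we have not been able to exclude this without a further hypothesis.

Eqn. (10) does show what such a drift would mean. Up to a logarithm, the entropy of an $E_{dw}=4$ wall is the largest of the entropies of zero-energy walls in samples with two bonds removed. If the drift is real, removing two bonds must raise the exponent of the zero-energy walls themselves.

On the torus, Theorem 3 likewise requires zero-energy droplets to carry any larger exponent. Ref. [10] assumes that droplets and zero-energy walls scale alike. If this holds in the sense of Eqn. (12), no class with bounded $r$ has an exponent above $\theta(0)$.

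The limits of these results should be kept in mind. They are relations between exponents and do not give their values. They use tails as well as typical values, because Lemma 1 loses a power of $L$. Finally, Theorems 1 and 2 are proved for planar samples, whereas the data of Refs. [7,8,10] were taken on the torus, where we have only Theorem 3.

## V. SUMMARY

We have proved sample-by-sample relations between the energy classes of GS domain walls in the 2D ±J Ising spin glass. On planar samples, no class has a larger entropy exponent than the classes $E_{dw}\le4$, and a linear drift in those classes extends to all. On even planar samples, the negative tail of the entropy is bounded by that of the zero-energy walls, and Eqn. (9) expresses every positive-energy wall exactly through zero-energy walls with vacancies. On the torus, positive-energy walls are bounded by zero-energy walls and droplets. Whether a positive linear drift can outgrow the zero-energy entropy remains open.
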